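# Scalar curvature rigidity of hyperbolic quotients: all groups, all dimensions, and a sharp topological criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hao, Hu, Liu and Shi showed that $\mathbb H^n/\mathbb Z^{n-2}$ has non-trivial compactly supported deformations with scalar curvature $R\ge -n(n-1)$. They also showed that for $n\le7$ it has none keeping the torus fibre incompressible. We prove that every complete non-compact hyperbolic manifold of dimension $n\ge3$ other than $\mathbb H^n$ has such a deformation. We prove rigidity under incompressibility for every parabolic group in every dimension. For $\mathbb H^n/\mathbb Z^k$ we give a weaker topological condition that implies rigidity. It is also necessary when $n\ne4$ and the image of $\mathbb Z^k$ in the fundamental group is torsion-free.

## 1. Introduction

Throughout, $n\ge3$. We write $R$ for scalar curvature and $H$ for the mean curvature of a boundary with respect to the outward normal. Manifolds need not be orientable.

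Let $(Z,g_Z)=\mathbb H^n/\Gamma$ be a complete non-compact hyperbolic manifold. A *modification* of $Z$ is a connected manifold
$$M=(Z\setminus\operatorname{int}\Omega)\cup W,$$
where $\Omega\subset Z$ is a compact smooth domain and $W$ is compact with $\partial W=\partial\Omega$. A metric on $M$ is *admissible* if it equals $g_Z$ outside a compact set and has $R\ge-n(n-1)$. We call $M$

- *rigid* if every admissible metric on $M$, if there is any, is isometric to $g_Z$;
- *flexible* if some admissible metric has $R>-n(n-1)$ somewhere.

We call $\Gamma$ *parabolic* if it preserves a horosphere; the trivial group is allowed. In that case
$$Z=\mathbb R\times F,\qquad g_Z=dt^2+e^{2t}g_F,$$
where $F=\mathbb R^{n-1}/\Gamma$ is an arbitrary complete flat manifold. The inclusion of $\{t\gg0\}$ in $M$ induces a homomorphism $\iota:\Gamma\to\pi_1M$.

### Previous results

Gromov [G, §3] stated that all modifications of parabolic quotients are rigid. For $\Gamma=1$ this holds by Min-Oo [MO] in the spin case and by Andersson–Cai–Galloway [ACG] for $n\le7$. That case is now known in all dimensions; see for example Jiang–Wang [JW].

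For $\Gamma\ne1$, the best results I know are those of Hao, Hu, Liu and Shi [HHLS]:

1. For the standard translation groups $\mathbb Z^{n-2}$ and $\mathbb Z^{n-1}$, flexible modifications exist.
2. For $\Gamma=\mathbb Z^{n-2}$ and $n\le7$, an orientable $M$ is rigid if $\iota$ is injective. They prove related results for $\mathbb Z^{n-1}$.

More recently, Galloway–Tsang [GT] proved a positive mass theorem for toroidal ends in dimensions $4\le n\le7$ under a retraction hypothesis. Lu [L] showed that a hyperbolic ball–torus comparison statement for manifolds with boundary fails. In the flat setting, both incompressibility [CLSZ] and compatibility of spin structures [Mi] are known to be sufficient for positivity of mass.

### New results

**Theorem A.** *Every complete non-compact hyperbolic manifold $Z\neq\mathbb H^n$ has a flexible modification, which is orientable if $Z$ is. The unmodified manifold $Z$ is flexible if and only if $\Gamma$ is not parabolic.*

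So Gromov's statement fails for every non-trivial parabolic group. This includes irrational screw motions and cusps whose cross-section has first Betti number zero.

**Theorem B.** *Let $\Gamma$ be any parabolic group, in any dimension $n\ge3$. If $\iota$ is injective, then $M$ is rigid.*

Now let $\Gamma\cong\mathbb Z^k$ consist of translations, with $1\le k\le n-1$. The translation-invariant frame field on $\{t\gg0\}$ lifts $\iota$ to a homomorphism
$$\tilde\iota:\Gamma\to\pi_1(\operatorname{Fr}M),$$
where $\operatorname{Fr}M$ is the frame bundle. Let $\omega\in\pi_1(\operatorname{Fr}M)$ be the class of one full rotation of a frame. It is central, has order at most two, and generates the kernel of $\pi_1(\operatorname{Fr}M)\to\pi_1M$. It is non-trivial exactly when the universal cover $\widetilde M$ is spin.

Call $v\in\Gamma$ **bounding** if $\tilde\iota(v)=\omega$. Equivalently, the loop $v$ is contractible in $M$, and either $\widetilde M$ is not spin or its spin structure is antiperiodic along $v$.

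**Theorem C.** *Let $M$ be a modification of $\mathbb H^n/\mathbb Z^k$, where $\mathbb Z^k$ acts by translations.*

1. *If no non-zero element is bounding, then $M$ is rigid.*
2. *If some primitive element is bounding, then $M$ is flexible for $n\ne4$, and $M\#(S^2\times S^2)$ is flexible for $n=4$.*
3. *Suppose that $n=3$, or that $n\ge5$ and $\iota(\mathbb Z^k)$ is torsion-free. Then $M$ is rigid **if and only if** no non-zero element is bounding.*

Section 7 shows that the exception $n=4$ is real. It also settles the torsion case for $k\le2$ and $5\le n\le7$. The general torsion case and the unstabilised four-dimensional case are not classified here.

For $n\ge8$, Theorem B and the statements deduced from it use the band inequality in the preprint of Bi and Zhu [BZ], quoted in Section 4. None of the flexibility results depends on it.

## 2. Gluing and perturbation

In this section $\sigma$ is a constant and all dimensions are at least three. We use the surgery theorem [GL, SY1] in its version for arbitrary lower bounds [BD]:

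**(S)** The condition $R>\sigma$ is preserved by interior surgeries of codimension at least three, including connected sums. The metric changes only near the surgery sphere.

The first lemma is essentially the gluing step of [HHLS].

**Lemma 1.** *Let $Y_1,Y_2$ have $R\ge\sigma$, and identify them isometrically along a compact union $S$ of boundary components. Suppose that $R>\sigma$ on $Y_1$ near $S$, and that $H_1+H_2>0$ on $S$. Then $Y_1\cup Y_2$ has a smooth metric with $R\ge\sigma$. It is unchanged outside a small neighbourhood of $S$, and has $R>\sigma$ wherever this held before.*

*Proof.* We first note an *openness* property. A smoothly small change of the metric on $S$ extends by a cut-off to a small change on a collar in $Y_1$, and this preserves the strict inequalities.

Let $s$ be the distance to $S$ in $Y_2$. Multiply the metric of $Y_2$ by $u^{4/(n-2)}$, where $u=1-\varepsilon e^{-1/(\delta-s)}$ for $s<\delta$ and $u=1$ elsewhere. Put $p=\frac{n+2}{n-2}$ and $c=\frac{4(n-1)}{n-2}$. For $s<\delta$, the new scalar curvature satisfies
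$$u^p(\tilde R-\sigma)=(R-\sigma)u+\sigma(u-u^p)-c\Delta u\ \ge\ \varepsilon e^{-1/(\delta-s)}\Big(\frac c{(\delta-s)^4}-\frac C{(\delta-s)^3}\Big).$$
This is positive if $\delta$ is small. Taking $\varepsilon$ small and using openness, we may assume $R>\sigma$ on both sides of $S$.

Now use [BMN, Theorem 5]. It says that if two metrics agree along the boundary and the second has strictly smaller mean curvature, then the first can be changed in a small collar to equal the second near the boundary. The new scalar curvature is at least the minimum of the two old ones, up to an arbitrarily small error. Apply this, in normal coordinates, to the metric of $Y_1$ and a smooth extension across $S$ of the metric of $Y_2$. ∎

A *strict filling* of a compact Riemannian domain $\Omega$, at level $\sigma$, is a compact Riemannian manifold $W$ with
$$\partial W=\partial\Omega\ \text{ isometrically},\qquad R_W>\sigma,\qquad H_W>H_\Omega .$$
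By (S), we may take $W$ connected. By openness, having a strict filling is an open condition on the metric of $\Omega$. By Lemma 1, a connected strict filling of $\Omega\subset Z$ at level $-n(n-1)$ gives a flexible modification.

The next lemma is a variant of the familiar alternative between deformability and staticity; compare [C].

**Lemma 2.** *Let $(W,g)$ be compact and connected, with $\partial W\ne\emptyset$ and $R\ge\sigma$. At least one of the following holds.*

(a) *$W$ has a metric with the same boundary metric, with $R>\sigma$, and with strictly larger $H$.*

(b) *$R\equiv\sigma$, and some smooth $V>0$ on $\operatorname{int}W$ satisfies $\nabla^2V-(\Delta V)g-V\operatorname{Ric}=0$.*

*Proof.* Let $K=\{R=\sigma\}$. For smooth symmetric tensors $h$ vanishing on $T\partial W$, consider the linearisations
$$\big(DR(h)|_K,\ DH(h)\big)\in C^0(K\sqcup\partial W).$$
If one of these functions is strictly positive, then $g+\varepsilon h$ gives (a). Otherwise, the Hahn–Banach theorem gives non-negative measures $\mu$ on $K$ and $\mu'$ on $\partial W$, not both zero, such that
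$$\int DR(h)\,d\mu+\int DH(h)\,d\mu'=0\quad\text{for all such }h.$$

Taking $h$ supported in the interior shows that $V=\mu|_{\operatorname{int}W}$ solves the equation in (b) as a distribution. Its trace is $(n-1)\Delta V+RV=0$. Hence $V$ is smooth, and by the strong maximum principle it is positive or identically zero. If it is positive, then $K=W$ and (b) holds.

If $V=0$, both measures are supported on $\partial W$. Take $h=2\phi g$, where $\phi=0$, $\partial_\nu\phi=1$ and $\Delta\phi=-1$ along $\partial W$. There $DR(h)=2(n-1)$ and $DH(h)=n-1$, a contradiction. ∎

**Corollary 3.** *Let $Y$ be connected with non-empty compact boundary. Suppose $R\ge\sigma$, with strict inequality somewhere. Then a compactly supported change of metric, keeping the boundary metric and $R\ge\sigma$, strictly increases $H$ and gives $R>\sigma$ near $\partial Y$. If $Y$ is compact, it gives $R>\sigma$ everywhere.*

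*Proof.* Apply Lemma 2 to a compact connected domain containing a collar of $\partial Y$ and a point where $R>\sigma$. Glue it back by Lemma 1. ∎

**Lemma 4.** *If $\Gamma$ is parabolic, every modification is rigid or flexible. If $\Gamma$ is not parabolic, $Z$ itself is flexible.*

*Proof.* Let $\Gamma$ be parabolic, and let $g$ be admissible on a modification $M$ that is not flexible. By Lemma 1, alternative (b) holds on every large compact connected domain $W$. It reads
$$\Delta V=nV,\qquad \nabla^2V=V(\operatorname{Ric}+ng).$$
So $g+V^2d\theta^2$ is Einstein, and therefore real analytic [DK]. Over the open set where $g=g_Z$ we have $\nabla^2V=Vg$, so this metric has constant curvature $-1$ there. It therefore has constant curvature $-1$ everywhere. The slices $\theta=\text{const}$ are totally geodesic, so $g$ is hyperbolic.

For large $r$, the manifold $M$ contains $[r,\infty)\times F$. Local isometries of $\mathbb H^n$ extend globally. Hence each component of the preimage of this set in $\widetilde M=\mathbb H^n$ is the complement of an open horoball. Any two such complements meet, so there is only one component. The deck group preserves it and acts on it as $\Gamma$. Thus $M$ is isometric to $Z$.

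Next let $\Gamma$ be arbitrary, and suppose $Z$ is not flexible. Then (b) gives positive solutions of $\nabla^2V=Vg_Z$ on an exhaustion of $Z$ by connected domains. On connected subsets of $\mathbb H^n\subset\mathbb R^{n,1}$, the solutions of this equation are restrictions of linear functions. Lifting, normalising and passing to a limit gives a non-zero $\Gamma$-invariant linear function that is non-negative on $\mathbb H^n$. Its dual vector is timelike or null. In the first case $\Gamma$ fixes a point and is trivial. In the second case it preserves a horosphere. ∎

## 3. Proof of Theorem A

We first work with flat manifolds, at level $\sigma=0$, where strict fillings can be rescaled. The starting point is to fill a short circle by a disc, as in [W, BH, HHLS]. A general flat manifold has no circle action, so we use an induction on dimension.

A *cap* for a closed connected flat manifold $F$ is a compact Riemannian manifold with $R>0$ and $H>0$ whose boundary is isometric to two copies of $F$.

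**Lemma 5.** *Suppose $F$ has a cap $V$, $m\ge1$ and $\dim F+m\ge3$. Then some compact domain in $F\times\mathbb R^m$ has a strict filling.*

*Proof.* For $m=1$, use $V$. For $m\ge2$, choose $r$ with $(m-1)/r<\min H_V$. The product $V\times S^{m-1}(r)$ has $R>0$ and $H>(m-1)/r$. After a small change near one end, it is a strict filling of $F\times\{r\le|y|\le r+\varepsilon\}$ for small $\varepsilon$. ∎

**Proposition 6.** *Every closed connected flat manifold of positive dimension has a cap.*

*Proof.* We use induction on the dimension. For a circle, take two spherical discs smaller than hemispheres.

Let $F=\mathbb R^\ell/\Gamma$ with $\ell\ge2$. By the theorem of Hiss and Szczepański [HS], the holonomy representation of $F$ is reducible over $\mathbb Q$. So there is an invariant subspace $E'$, spanned by lattice vectors, of dimension $q$ with $0<q<\ell$. Put $E''=E'^\perp$. Then $\Gamma$ acts on $E'\times E''$ by product isometries, and $g_F=g'+g''$ accordingly.

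The image of $\Gamma$ in $\operatorname{Isom}(E'')$ is discrete, because the translation lattice has finite index and projects to a lattice. Let $\Gamma'$ be the kernel. Choose a point of $E''$ with trivial stabiliser in $\Gamma/\Gamma'$, and a small ball $B$ around it. Then $F$ contains the Riemannian product $F'\times B$, where $F'=E'/\Gamma'$ is a closed flat $q$-manifold.

Let $F_\varepsilon=(F,\varepsilon^2g'+g'')$. The manifold $\mathbb R\times F_\varepsilon$ contains $(\varepsilon F')\times B\times\mathbb R$. By induction, Lemma 5 and scaling, this set contains a domain with a strict filling when $\varepsilon$ is small. Glue the filling in, truncate the two product ends, and apply Corollary 3. The result is a cap $V$ for $F_\varepsilon$.

It remains to return from $F_\varepsilon$ to $F$. On $[r_0,r_1]\times F$, with $r_1=r_0\varepsilon^{-(q+1)}$, consider
$$dr^2+\varepsilon^2(r/r_0)^{2/(q+1)}g'+g''.$$
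Its scalar curvature is $\frac q{(q+1)r^2}>0$. Its slices have mean curvature $\frac q{(q+1)r}$ in the direction $\partial_r$. Its ends are $F_\varepsilon$ and $F$. Take $r_0>1/\min H_V$, and attach a copy to each boundary component of $V$ by Lemma 1. ∎

For a complete flat manifold $F=\mathbb R^{n-1}/\Gamma$, Bieberbach's theorems [Wo, Ch. 3] give a splitting $\mathbb R^{n-1}=\mathbb R^k\times\mathbb R^d$ in which
$$\gamma(x,y)=(\gamma x,\rho(\gamma)y),\qquad\rho:\Gamma\to O(d).\tag{1}$$
The action on $\mathbb R^k$ is free, discrete and cocompact, and its linear parts form a finite group $P$. Let $G$ be the closure of $\rho(\Gamma)$. Since $\Gamma$ is virtually abelian, the identity component $G^\circ$ is a torus.

**Proposition 7.** *If $\Gamma\ne1$, some compact domain in the product $\mathbb R\times F$ has a strict filling.*

*Proof.* Here $k\ge1$. Suppose first that $G$ is finite, and choose $y$ with trivial stabiliser in $G$. Neighbourhoods of $\mathbb R^k\times\{jy\}$, as $j\to\infty$, show that $F$ contains $(\mathbb R^k/\ker\rho)\times B$ for arbitrarily large balls $B\subset\mathbb R^d$. Proposition 6 and Lemma 5 apply.

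Now suppose $G$ is infinite. A generic unit vector $y$ has trivial stabiliser in $G^\circ$, and hence finite stabiliser $G_y$ in $G$. Let $s_j$ be the injectivity radius of $F$ at $p_j=(0,jy)$. For every $\gamma\ne1$,
$$2s_j\le|\gamma0|+j\,|\rho(\gamma)y-y|.$$
Since $G$ is compact, $\rho(\gamma)$ can be taken arbitrarily close to the identity. Hence $s_j=o(j)$.

The pointed flat manifolds $(s_j^{-1}F,p_j)$ have injectivity radius one at the base point. A subsequence converges smoothly to a complete flat manifold $F_\infty$. It is not simply connected, since each member of the sequence has a non-contractible loop of length two at $p_j$.

A based loop in $F_\infty$ is a limit of loops at $p_j$ whose lengths in $F$ are $O(s_j)=o(j)$. The corresponding elements $\gamma_j$ satisfy $\rho(\gamma_j)y\to y$. So the holonomy of $F_\infty$ lies in the finite group $P\times G_y$.

By the first case, a domain in $\mathbb R\times F_\infty$ has a strict filling. Openness transfers it to $\mathbb R\times s_j^{-1}F$ for large $j$, and we rescale. ∎

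*Proof of Theorem A.* The non-parabolic case is Lemma 4. Let $\Gamma\neq1$ be parabolic. The substitution $t=\log\delta+\delta s$ gives
$$\delta^{-2}g_Z=ds^2+e^{2\delta s}g_F\ \longrightarrow\ ds^2+g_F\qquad(\delta\to0),\tag{2}$$
smoothly on compact sets. By Proposition 7 and openness, a domain in $Z$ has a strict filling, even with $R>0$. Lemma 1 gives a flexible modification.

If $Z$ is orientable, so are all the flat manifolds used above. Every step can then be carried out with compatible orientations, using caps with oriented boundary $F\sqcup-F$. Finally, for parabolic $\Gamma$, the rigidity of $Z$ itself is a case of Theorem B, proved below. ∎

## 4. Two mean curvature bounds

We use the following special case of [BZ, Theorem B].

**Band inequality.** Let $Y^m$ be compact and oriented, with $R\ge c>0$. Suppose there is a map
$$(Y,\partial Y)\to\big(T^{m-1}\times[-1,1],\ T^{m-1}\times\{\pm1\}\big)$$
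of non-zero degree. Then the preimages of the two ends are at distance at most $C_m/\sqrt c$, where $C_m$ depends only on $m$.

**Proposition 8.** *Let $X^n$ be complete, connected and oriented, with compact boundary and $R\ge-n(n-1)$. Suppose some map $X\to T^{n-1}$ has non-zero degree on $\partial X$. Then $\min H\le n-1$.*

For $n\le7$ this follows from the usual $\mu$-bubble argument, as in [HHLS]. In general we use the regularised Jang equation [SY2], with barriers as in [AM]. Keeping the regularisation parameter positive avoids singularities; compare [BW].

*Proof.* The degree assumption forces $X$ to be non-compact. Suppose $\min H>(n-1)a$ for some $a>1$.

**Step 1: a compact band.** Choose a smooth proper function $\varrho\ge0$ with $\varrho^{-1}(0)=\partial X$ and $|d\varrho|\le1$. For a large regular value $b$, set
$$\lambda=a\coth\big(\tfrac{na}2(b-\varrho)\big)\quad\text{on }\{\varrho<b\}.$$
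Then $|d\lambda|\le\frac n2(\lambda^2-a^2)$. Let $X_0$ be the component of $\{\varrho\le b'\}$ containing $\partial X$, where $b'<b$ is close to $b$. Write $\partial_+=\partial X$, and let $\partial_-$ be the rest of $\partial X_0$. With $2c=n(n-1)(a^2-1)$, we have
$$R+n(n-1)\lambda^2-2(n-1)|d\lambda|\ge2c>0,\qquad H>\pm(n-1)\lambda\ \text{ on }\partial_\pm.\tag{3}$$
The inequality on $\partial_-$ holds because $\lambda\to\infty$ as $b'\to b$, while $H$ stays bounded.

**Step 2: a tall graph.** Embed $X_0$ in a closed Riemannian $n$-manifold $\bar X$. Let $s$ be the signed distance to $\partial X_0$, positive outside. By (3), we can choose small $\eta,\beta>0$ and extend $\lambda$ smoothly to $\bar X$ so that, on the collar of $\partial_\pm$,
$$\Delta s\mp(n-1)\lambda\ge2\beta\quad\text{for }|s|\le\eta,$$
$$\mp(n-1)\lambda\ge\eta^{-1}+|\Delta s|+\beta\quad\text{for }\eta\le s\le3\eta.$$
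The two conditions are compatible, since increasing $\mp\lambda$ preserves the first.

For $\tau>0$, solve on $\bar X$ the equation
$$\mathcal Q(f):=\operatorname{div}\frac{\nabla f}w-\lambda\,(n-1+w^{-2})=\tau f,\qquad w=\sqrt{1+|\nabla f|^2}.\tag{4}$$
A smooth solution exists in every dimension by the continuity method, scaling $\lambda$ from $0$ [SY2]. Indeed, the maximum principle gives $|\tau f|\le C_0:=n\max|\lambda|$. Differentiating (4) at a maximum of $|\nabla f|$ gives $\tau|\nabla f|\le C$. Standard elliptic estimates then apply, and the linearisation is invertible because its zeroth-order coefficient is $-\tau$.

We claim that for small $\tau$,
$$\pm f\ge\frac\beta{4\tau}\quad\text{on }\partial_\pm.\tag{5}$$
By the symmetry $(f,\lambda)\mapsto(-f,-\lambda)$, it suffices to treat $\partial_+$.

On $\{\eta\le s\le3\eta\}$, the function $q=\sqrt{\eta^2-(s-2\eta)^2}$ satisfies $\mathcal Q(q)\ge\beta$. It has infinite slope at both ends, so $f-q$ attains its minimum in the interior. At that point $\tau f=\mathcal Q(f)\ge\mathcal Q(q)\ge\beta$. Hence $f\ge\beta/\tau-\eta$ on $\{s=\eta\}$.

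Next fix $\phi$ on $[-\eta,\eta]$ with $\phi'>0$, $\phi(-\eta)=-C_0$, $\phi(0)=\beta/4$ and $\phi(\eta)=\beta/2$. As $\tau\to0$,
$$\mathcal Q(\phi(s)/\tau)\to\Delta s-(n-1)\lambda\ge2\beta$$
uniformly. So for small $\tau$, the function $\phi(s)/\tau$ is a subsolution of (4) lying below $f$ on $\{s=\pm\eta\}$. The maximum principle gives (5).

**Step 3: curvature of the graph.** Let $\Sigma\subset\bar X\times\mathbb R$ be the graph of $f$, and let $z$ be the height. Let $\nu$ be the downward unit normal, $A=\nabla\nu$ the second fundamental form, $h=\operatorname{tr}A$, and $\Theta=1/w$. In this step, derivatives are taken on $\Sigma$. Equation (4) reads
$$h=\lambda(n-1+\Theta^2)+\tau z.$$
From $\partial_z=\nabla z-\Theta\nu$ we get
$$|\nabla z|^2=1-\Theta^2,\quad\Delta z=\Theta h,\quad\nabla\Theta=-A\nabla z,\quad\langle\nabla\lambda,\nabla z\rangle=\Theta\,\nu(\lambda).$$
Put $p=\langle\nabla\Theta,\nabla z\rangle$. Combine the Gauss equation with the Jacobi equation
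$$\Delta\Theta+\big(|A|^2+\operatorname{Ric}(\nu,\nu)\big)\Theta=-\langle\nabla h,\nabla z\rangle.$$
This gives
$$R_\Sigma-2\frac{\Delta\Theta}\Theta=R+h^2+|A|^2+2(n-1+\Theta^2)\nu(\lambda)+4\lambda p+\frac{2\tau|\nabla z|^2}\Theta.$$
Set $\xi=\nabla\log\Theta+\lambda\Theta\nabla z$ and $\kappa=\lambda(g_\Sigma-dz^2)$. Then
$$\operatorname{div}\xi+|\xi|^2=\frac{\Delta\Theta}\Theta+\Theta^2\nu(\lambda)+3\lambda p+\lambda\Theta^2h+\lambda^2\Theta^2(1-\Theta^2),$$
$$|A-\kappa|^2=|A|^2-2\lambda(h+p)+\lambda^2(n-1+\Theta^4).$$
These three formulas yield the Schoen–Yau identity
$$R_\Sigma-2\operatorname{div}\xi-2|\xi|^2=R+(n\lambda+\tau z)^2-n\lambda^2+2(n-1)\nu(\lambda)+|A-\kappa|^2+\frac{2\tau|\nabla z|^2}\Theta.$$

Fix $L>0$ and take $\tau$ small. By (5), the part of the graph over $X_0$ with $|z|\le L+2$ avoids $\partial X_0$. By (3), the right side of the identity is at least $c$ there. For $\varphi$ supported in that part, integration by parts gives
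$$\int2|\nabla\varphi|^2+R_\Sigma\varphi^2\ \ge\ \int c\varphi^2+2|\nabla\varphi-\varphi\xi|^2\ \ge\ c\int\varphi^2.$$

**Step 4: a long band.** Choose regular values $l_\pm$ of $f$ with $L<\pm l_\pm<L+1$. Let $D$ be the part of the graph over $X_0$ with $l_-\le z\le l_+$. First Dirichlet eigenfunctions on the components of a slightly larger domain give $u>0$ on $D$ with $R_\Sigma-2\Delta u/u\ge c$. So $g_\Sigma+u^2d\theta^2$ has scalar curvature at least $c$ on $D\times S^1$.

By (5), the level set $\{f=l_+\}\cap X_0$ is homologous to $\partial X$. Therefore the natural map
$$D\times S^1\to T^{n-1}\times S^1\times[l_-,l_+]$$
has non-zero degree on some component. The preimages of the ends are at distance at least $2L$, because $|\nabla z|\le1$. For large $L$ this contradicts the band inequality. ∎

The second bound uses the spinorial boundary method of [HMR], with cut-offs to allow a non-compact boundary.

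**Proposition 9.** *Let $X^n$ be complete and spin, with $R\ge-n(n-1)$. Suppose $\partial X$ is isometric to a quotient of $\mathbb R^{n-1}$ by translations, and carries the spin structure defined by the invariant frame. Then $\inf H\le n-1$.*

*Proof.* Suppose $H\ge n-1+\delta$ with $\delta>0$. Use the convention $e\cdot e\cdot=-|e|^2$, and put
$$\hat\nabla_e=\nabla_e+\tfrac i2e\cdot,\qquad\hat D=D-\tfrac{in}2,$$
where $D$ is the Dirac operator. On a boundary, write $\psi=\psi_++\psi_-$ with $i\nu\cdot\psi_\pm=\pm\psi_\pm$. The boundary Dirac operator $\mathcal D$ is symmetric and interchanges the two summands.

For compactly supported $\psi$, the divergence theorem gives
$$2\operatorname{Re}\int\langle iD\psi,\psi\rangle=\int_\partial|\psi_+|^2-|\psi_-|^2.\tag{6}$$
Together with the integrated Lichnerowicz formula, this yields
$$\int|\hat\nabla\psi|^2+\tfrac{R+n(n-1)}4|\psi|^2-|\hat D\psi|^2=\int_\partial2\operatorname{Re}\langle\mathcal D\psi_-,\psi_+\rangle-\tfrac{H+n-1}2|\psi_+|^2-\tfrac{H-n+1}2|\psi_-|^2.\tag{7}$$

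By hypothesis, the negative summand over $\partial X$ has a unit section $\psi_0$ that is parallel for the intrinsic connection. Fix $\chi\in C_c^\infty(\partial X)$. By completeness, there is $\zeta\in C_c^\infty(X)$ with $\zeta=1$ on $\operatorname{supp}\chi$ and $|d\zeta|\le\varepsilon$. Take a compact smooth domain $X'$ containing a neighbourhood of $\operatorname{supp}\zeta$ in $X$. Extend $\chi\psi_0$ by zero over $\partial X'$, and solve
$$\hat D\psi=0\ \text{ on }X',\qquad\psi_-=\chi\psi_0\ \text{ on }\partial X'.$$
This is a local elliptic boundary problem [BB]. By (6), any solution of $\hat D\psi=0$ satisfies
$$n\int|\psi|^2+\int_\partial|\psi_+|^2=\int_\partial|\psi_-|^2,$$
so the kernel is zero. The adjoint problem is $(D+\frac{in}2)\psi=0$ with $\psi_+=0$, and it has zero kernel by (6) as well. Hence the solution exists, and $n\int|\psi|^2\le\int\chi^2$.

Apply (7) to $\zeta\psi$. We have $|\hat D(\zeta\psi)|\le\varepsilon|\psi|$ and $|\mathcal D(\chi\psi_0)|=|d\chi|$. Completing the square in the positive component gives
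$$-\frac{\varepsilon^2}n\int_{\partial X}\chi^2\le\int_{\partial X}\frac{|d\chi|^2}{n-1}-\frac\delta2\chi^2.$$
Letting $\varepsilon\to0$ bounds $\int|d\chi|^2/\int\chi^2$ below by a positive constant. But $\partial X$ is the product of a flat torus and a Euclidean space, where this quotient can be arbitrarily small. ∎

## 5. Proofs of Theorem B and Theorem C(1)

By Lemma 4, it suffices to show that $M$ is not flexible. So suppose $M$ has an admissible metric with $R>-n(n-1)$ somewhere.

In the coordinates (1), take $\Omega=\{t^2+|y|^2\le r^2\}$ so large that the metric equals $g_Z$ outside it. Put
$$U=\{t\ge r\}\cup\{|y|\ge r\}.$$
This set lies in $M$, and its inclusion in $Z$ is a homotopy equivalence. In particular $\pi_1U=\Gamma$.

### Closing up the horosphere

The following construction extends the one in [HHLS]. Suppose $\Gamma=\mathbb Z^k$ consists of translations. Let $\hat M$ be any complete connected manifold with $R\ge-n(n-1)$, strictly somewhere, which contains $U$ as a closed domain. Assume that $\Gamma\to\pi_1\hat M$ is onto, with kernel $N$. Then $\hat M$ is orientable.

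Delete from $U$ the points with $t>r+1$ or $y\notin[-r-1,r+1]^d$. Identify opposite walls by translation, and apply Corollary 3. We obtain a complete connected oriented manifold $X$ with
$$R\ge-n(n-1),\qquad\partial X=T^k\times T^d\ \text{ flat},\qquad H>n-1.\tag{8}$$
There is a map
$$X\to K(\Gamma/N,1)\times T^d\tag{9}$$
inducing the obvious quotient map on $\pi_1\partial X$. For the first factor, choose the classifying map of $\hat M$ so that on $U$ it factors through the projection to $T^k$. It then descends to $X$. For the second factor, compose $y$ with a self-map of $T^d$ that is homotopic to the identity and collapses $\{|y|\le r\}$ to a point. Extend it by a constant outside $U$.

If $N=0$, then (8) and (9) contradict Proposition 8.

### Proof of Theorem B

Choose a finite-index subgroup $\Gamma_0\cong\mathbb Z^k$ acting on $\mathbb R^k$ by translations, with $\rho(\Gamma_0)\subset G^\circ$. Let $\hat M$ be the cover of $M$ corresponding to $\iota(\Gamma_0)\cong\Gamma_0$. It contains the $\Gamma_0$-cover of $U$. If $\rho(\Gamma_0)=1$, the construction above gives a contradiction.

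Otherwise $d\ge2$, so $\pi_1(Z\setminus\Omega)=\Gamma$. Let $Z_0=\mathbb H^n/\Gamma_0$, and let $\Omega_0$ be the preimage of $\Omega$ in $Z_0$. Then
$$\hat M=(Z_0\setminus\operatorname{int}\Omega_0)\cup Y,$$
where $Y$ is complete and connected, with compact boundary $\partial\Omega_0$.

Write $\rho|_{\Gamma_0}=\exp\circ\,\alpha$ with $\alpha:\mathbb R^k\to\operatorname{Lie}G^\circ$ linear. The substitution $y\mapsto e^{\alpha(x)}y$ identifies $Z_0$ with $\mathbb R\times T^k\times\mathbb R^d$, with metric
$$g_\alpha=dt^2+e^{2t}\big(|dx|^2+|dy+\alpha(dx)y|^2\big).$$
Apply Corollary 3 to $Y$. By openness and Lemma 1, we can then glue $Y$ to the exterior of $\Omega_0$ with the hyperbolic metric $g_{\alpha'}$, for any linear $\alpha':\mathbb R^k\to\operatorname{Lie}G^\circ$ close to $\alpha$.

Torsion points are dense in $G^\circ$, so we can choose $\alpha'$ with $\exp\alpha'(\Gamma_0)$ finite. Pass to the finite cover of $\hat M$ corresponding to the kernel of $\exp\circ\,\alpha'$ on $\Gamma_0$. After increasing $r$, we are in the translation case with $N=0$, which is impossible. ∎

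### Proof of Theorem C(1)

Let $N=\ker\iota$. If $\omega=1$, every element of $N$ is bounding. Then $N=0$ and Theorem B applies.

If $\omega\ne1$, then $\widetilde M$ is spin and the hypothesis says that $\tilde\iota(N)=1$. Construct $X$ from the cover $\hat M$ of $M$ corresponding to $\iota(\Gamma)$. Let $X'\to X$ be the $\Gamma/N$-cover defined by (9). It is obtained from $\widetilde M$ by the same cutting and pasting, performed on the preimage $U'$ of $U\subset\hat M$.

We have $\pi_1U'=N$ and $\tilde\iota(N)=1$. So the spin structure on $U'$ is the one defined by the invariant frame, and it descends under the identification of walls. Thus $X'$ satisfies the hypotheses of Proposition 9. Since $\partial X$ is compact, (8) gives $\inf H>n-1$ on $\partial X'$. This is a contradiction. ∎

## 6. Proofs of Theorem C(2) and C(3)

Put $m=n-k$ and $T=\mathbb R^k/\Gamma$, so that $Z$ is diffeomorphic to $T\times\mathbb R^m$. Let $v\in\Gamma$ be primitive and bounding.

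**Step 1: a model filling.** We have $\mathbb R^k/\mathbb Zv=S^1\times v^\perp$. Fill the circle by a spherical disc $D^2$ smaller than a hemisphere. The group $\Gamma/\mathbb Zv$ acts freely and isometrically on $D^2\times v^\perp$. The quotient $V\cong D^2\times T^{k-1}$ has $R>0$, $H>0$ and boundary $T$.

- If $m\ge2$, let $W_0=V\times S^{m-1}(r)$ with $r$ large. It is a strict filling of the flat domain $T\times B^m(r)$. By (2) and openness, it becomes a strict filling of a domain $\Omega=T\times(\text{solid ellipsoid})$ in $Z$.
- If $m=1$, let $W_0$ be $V$ scaled by $e^{t_+}$, with $t_+$ so negative that $H>n-1$. Put $\Omega=[t_-,t_+]\times T$, with $t_-$ to be chosen. Then $\partial W_0$ is the upper boundary torus of $\Omega$.

In both cases $W_0=D^2\times Y$, where $Y$ is a closed connected $(n-2)$-manifold. The circles $\partial D^2\times\{\mathrm{pt}\}$ are the straight loops in the class $v$.

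Any two solid ellipsoids in $\mathbb R^m$ are related by a compactly supported isotopy. So, up to a diffeomorphism equal to the identity at infinity, we may write $M=(Z\setminus\operatorname{int}\Omega)\cup W$ with this $\Omega$. We must make $W$ a strict filling at level $-n(n-1)$.

**Step 2: adding an arbitrary component.** Let $Q$ be any compact $n$-manifold which is closed if $m\ge2$, and has boundary $T$ if $m=1$. We claim that $W_0\sqcup Q$ is a strict filling of $\Omega$ for a suitable metric on $Q$, and a suitable $t_-$ if $m=1$.

If $Q$ is closed, scale any metric up until $R>-n(n-1)$. If $m=1$, do the same with a metric that is a product near the boundary, so that the boundary metric becomes $e^{2b}g_T$. Use Lemma 1 to attach the cylinder
$$ds^2+e^{2b-s}g_T,\qquad0\le s\le2(b-t_-),$$
where $t_-<\min(b,t_+)$. It has $R=-n(n-1)/4$. Its mean curvature is $(n-1)/2$ at $s=0$ and $-(n-1)/2$ at the other end. The latter exceeds the mean curvature $-(n-1)$ of the lower boundary of $\Omega$. This proves the claim.

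**Step 3: dimension three.** Here $v$ is an essential simple loop on a boundary torus of $W$, and it is contractible in $W$. By Dehn's lemma it bounds an embedded disc. A neighbourhood of the torus and the disc is a punctured copy of $W_0$. Hence $W=W_0\#Q$ relative to the boundary, with $Q$ as in Step 2. Now apply (S).

**Step 4: surgery for $n\ge4$.** Take $Q=W\cup_{\partial W_0}W_0$. Let $Y^\circ$ be $Y$ minus an open disc, and set
$$P=D^2_{1/2}\times Y^\circ\subset\operatorname{int}W_0,$$
where $D^2_{1/2}$ is a smaller concentric disc. Since $Y$ is connected, $Y^\circ$ and $P$ have handle decompositions with all indices at most $n-3$.

The manifold $W_0\sqcup Q$ contains two copies of $P$. Remove their interiors and identify their boundaries, and call the result $W'$. The trace of this operation attaches $P\times[0,1]$ along $P\times\{0,1\}$. It has one $(j+1)$-handle for each $j$-handle of $P$. So $W'$ arises by surgeries on spheres of dimension $j\le n-3$. By Step 2 and (S), $W'$ is a strict filling of $\Omega$.

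To identify $W'$, put $C=W_0\setminus\operatorname{int}P$. Then
$$W'=(C\cup_{\partial P}C)\cup_{\partial W_0}W.$$
The manifold $C$ is a collar of $\partial W_0=S^1\times Y$ with one 2-handle attached along $S^1\times\{\mathrm{pt}\}$, with the product framing. So $C\cup_{\partial P}C$ is obtained from $\partial W_0\times[0,1]$ by surgery on that circle. Thus **$W'$ is obtained from $W$ by surgery on the loop $v$ with its translation-invariant framing.**

**Step 5: undoing the surgery.** A normally framed circle defines a loop in the frame bundle, by adjoining its tangent vector. For $v$, this loop represents $\omega$ by hypothesis. The same is true of a small planar circle in a coordinate ball, framed by the radial vector and constant vectors.

These two framed circles are isotopic. Indeed, since $n\ge4$, a homotopy between the frame loops projects to a homotopy of circles that can be approximated by an isotopy. Carry the normal framing along this isotopy. At the end, the two normal framings differ by a loop in $SO(n-1)$ that is trivial in $SO(n)$. It is therefore trivial in $SO(n-1)$.

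Surgery on the planar circle is connected sum with $S^2\times S^{n-2}$. Hence, relative to the boundary,
$$W'\cong W\#(S^2\times S^{n-2}).$$
For $n=4$ this is the required filling. For $n\ge5$, surgery on $S^2\times\{\mathrm{pt}\}$ has codimension $n-2\ge3$ and gives back $W$. So $W$ is a strict filling by (S). Lemma 1 completes the proof of C(2). ∎

**Proof of C(3).** Suppose $N=\ker\iota$ contains a primitive element of $\Gamma$. In a suitable basis, $N=\langle e_1,a_2e_2,\dots,a_je_j\rangle$. So $N$ is generated by the primitive elements $e_1$ and $e_1+a_ie_i$. If none of these is bounding, then $\omega\ne1$ and $\tilde\iota(N)=1$, so no element is bounding. We conclude:

$(*)$ *If $N$ is zero or contains a primitive element, then the hypothesis of C(1) or of C(2) holds.*

If $\iota(\Gamma)$ is torsion-free, then $N$ is a direct summand of $\Gamma$, and $(*)$ applies.

For $n=3$, the image is always torsion-free. Indeed, if $N\ne0$, the loop theorem splits off from $W$ a solid torus summand bounded by the torus that carries $\Gamma$. Then $\iota(\Gamma)$ lies in an infinite cyclic group. ∎

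## 7. Torsion and dimension four

We use the standard $\mu$-bubble theorem [HHLS, Appendix A]. It says that for $n\le7$, a compact band satisfying (3) contains a closed separating hypersurface, homologous to $\partial_+$, which admits positive scalar curvature.

**Proposition 10.** *In the setting of Theorem C, let $n\le7$. If $N=\ker\iota$ has rank at most two and contains no primitive element, then $M$ is rigid. Consequently, for $k\le2$ and $n\in\{3,5,6,7\}$, an arbitrary modification is flexible if and only if some primitive element is bounding.*

*Proof.* The argument is modelled on the treatment of circle fibres in [CLSZ]. Suppose $M$ is flexible, and construct $X$ as in Section 5. By Smith normal form, there are a prime $p$ and a basis $e_1,\dots,e_{n-1}$ of $\pi_1\partial X$ with $N\subset\langle pe_1,pe_2\rangle$. So (9) gives a map
$$X\to K\big((\mathbb Z/p)^2,1\big)\times T^{n-3}.$$
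Step 1 of Proposition 8 and the $\mu$-bubble theorem give a hypersurface homologous to $\partial X$ that admits positive scalar curvature. Apply Schoen–Yau descent [SY1] along the $n-3$ circle factors. It shows that the torus spanned by $e_1,e_2$ is homologous in $X$ to a union of 2-spheres. This is impossible, since that torus has non-zero image in $H_2((\mathbb Z/p)^2;\mathbb Z/p)$.

The last assertion follows from the first, together with $(*)$ and Theorem C. ∎

**Proposition 11.** *There is a rigid modification of $\mathbb H^4/\mathbb Z^2$ for which every element is bounding. Thus the stabilisation in Theorem C(2) cannot be omitted.*

*Proof.* Let $E$ be an elliptic K3 surface with a neighbourhood $T^2\times D^2$ of a regular fibre removed. It is simply connected and has $b^+(E)>0$. Replace $\Omega=T^2\times D^2$ by $W=E\#\overline{\mathbb{CP}}{}^2$. The resulting $M$ is simply connected and not spin, so every element is bounding.

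Suppose $M$ is flexible. Identify the walls $y=\pm(r+1)$, truncate at $t=\pm(r+1)$, and apply Corollary 3. We obtain a compact band satisfying (3) with $\lambda\equiv1$. It is diffeomorphic to the blown-up K3 surface with two fibre neighbourhoods removed.

This band contains a separating hypersurface admitting positive scalar curvature. We may assume it is connected: take a minimal separating union of components, join them by tubes, and use (S).

Glue a copy of $E$ to each end of the band, so as to form the blown-up elliptic surface $E(6)\#\overline{\mathbb{CP}}{}^2$. This manifold is now split along a connected 3-manifold of positive scalar curvature into two pieces with $b^+>0$. Such a splitting forces the Seiberg–Witten invariants to vanish [KM, §3.11]. But they do not vanish for a Kähler surface with $b^+>1$. So $M$ is rigid by Lemma 4. ∎

## References

[ACG] L. Andersson, M. Cai, G. Galloway, *Rigidity and positivity of mass for asymptotically hyperbolic manifolds*, Ann. Henri Poincaré 9 (2008).

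[AM] L. Andersson, J. Metzger, *The area of horizons and the trapped region*, Comm. Math. Phys. 290 (2009).

[BB] C. Bär, W. Ballmann, *Boundary value problems for elliptic differential operators of first order*, Surv. Differ. Geom. 17 (2012).

[BD] C. Bär, M. Dahl, *Small eigenvalues of the conformal Laplacian*, Geom. Funct. Anal. 13 (2003).

[BH] D. Brill, G. Horowitz, *Negative energy in string theory*, Phys. Lett. B 262 (1991).

[BMN] S. Brendle, F. Marques, A. Neves, *Deformations of the hemisphere that increase scalar curvature*, Invent. Math. 185 (2011).

[BW] S. Brendle, Y. Wang, *On the spacetime positive energy theorem in arbitrary dimension*, preprint (2026).

[BZ] Y. Bi, J. Zhu, *Positive scalar curvature obstructions via singular dimension descent*, arXiv:2606.20528.

[C] J. Corvino, *Scalar curvature deformation and a gluing construction for the Einstein constraint equations*, Comm. Math. Phys. 214 (2000).

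[CLSZ] J. Chen, P. Liu, Y. Shi, J. Zhu, *Incompressible hypersurface, positive scalar curvature and positive mass theorem*, arXiv:2112.14442.

[DK] D. DeTurck, J. Kazdan, *Some regularity theorems in Riemannian geometry*, Ann. Sci. École Norm. Sup. 14 (1981).

[G] M. Gromov, *Scalar curvature of manifolds with boundaries: natural questions and artificial constructions*, arXiv:1811.04311.

[GL] M. Gromov, H. B. Lawson, *The classification of simply connected manifolds of positive scalar curvature*, Ann. of Math. 111 (1980).

[GT] G. Galloway, T.-Y. Tsang, *Positive mass theorems for manifolds with asymptotically locally hyperbolic toroidal ends*, arXiv:2602.08789.

[HHLS] T. Hao, Y. Hu, P. Liu, Y. Shi, *Rigidity and non-rigidity of $\mathbb H^n/\mathbb Z^{n-2}$ with scalar curvature bounded from below*, SIGMA 19 (2023), 083; arXiv:2303.15752.

[HMR] O. Hijazi, S. Montiel, A. Roldán, *Dirac operators on hypersurfaces of manifolds with negative scalar curvature*, Ann. Global Anal. Geom. 23 (2003).

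[HS] G. Hiss, A. Szczepański, *On torsion free crystallographic groups*, J. Pure Appl. Algebra 74 (1991).

[JW] X. Jiang, Z. Wang, *Hyperbolic comparison and rigidity for the hyperspherical radius*, arXiv:2610.28450.

[KM] P. Kronheimer, T. Mrowka, *Monopoles and Three-Manifolds*, Cambridge University Press, 2007.

[L] C. Lu, *Scalar–mean rigidity for hyperbolic balls in dimensions $2\le n\le5$*, arXiv:2610.29488.

[Mi] V. Minerbe, *A mass for ALF manifolds*, arXiv:0803.2873.

[MO] M. Min-Oo, *Scalar curvature rigidity of asymptotically hyperbolic spin manifolds*, Math. Ann. 285 (1989).

[SY1] R. Schoen, S.-T. Yau, *On the structure of manifolds with positive scalar curvature*, Manuscripta Math. 28 (1979).

[SY2] R. Schoen, S.-T. Yau, *Proof of the positive mass theorem II*, Comm. Math. Phys. 79 (1981).

[W] E. Witten, *Instability of the Kaluza–Klein vacuum*, Nuclear Phys. B 195 (1982).

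[Wo] J. Wolf, *Spaces of Constant Curvature*, 6th ed., AMS Chelsea, 2011.
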